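# A short proof of the strong-field eigenvalue asymptotics for the Dirac operator on a curved strip

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Treust, Raymond and Royer found the asymptotics of the smallest positive eigenvalues of the magnetic Dirac operator on a curved strip with infinite mass boundary conditions. We give a short proof of their theorem by studying the inverse of the operator. The inverse is the non-magnetic inverse multiplied on both sides by an explicit diagonal weight. One of its four blocks dominates exponentially, and this block is exactly the effective problem on the Hardy space. The ordinary min–max principle and a Gram matrix computation then give the theorem, with an exponentially small error in the reduction to the effective problem.

## 1. Introduction

### Setting

Identify $\mathbb R^2$ with $\mathbb C$. Let $\gamma:\mathbb R\to\mathbb C$ be a smooth unit-speed curve whose curvature $\kappa$ has compact support. Put
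$$\Omega_0=\mathbb R\times(-\delta,\delta),\qquad \Theta(s,t)=\gamma(s)+it\gamma'(s),\qquad \Omega=\Theta(\Omega_0),$$
where $\delta>0$ is such that $\Theta$ is a smooth embedding of $\overline{\Omega_0}$. Let $\nu$ be the outward unit normal of $\Omega$, viewed as a complex number. Norms and scalar products of functions are those of $L^2(\Omega)$, or of $L^2(\partial\Omega)$ when they carry the subscript $\partial\Omega$. Scalar products are antilinear on the left.

By [7, Proposition 1.2], there is a unique $\phi\in C^\infty(\overline\Omega)$ such that $\Delta\phi=1$, $\phi|_{\partial\Omega}=0$, and $\phi\circ\Theta-\frac12(t^2-\delta^2)$ is of Schwartz class. In particular $\phi$ and $\nabla\phi$ are bounded, and $\phi\le0$ by the maximum principle.

For $h>0$ and $\mathbf A=(-\partial_2\phi,\partial_1\phi)$, the magnetic and non-magnetic Dirac operators are
$$
\mathscr D_h=\sigma\cdot(-ih\nabla-\mathbf A)=-2i\begin{pmatrix}0&h\partial_z-(\partial_z\phi)\\ h\partial_{\bar z}+(\partial_{\bar z}\phi)&0\end{pmatrix},
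\qquad
D=-2i\begin{pmatrix}0&\partial_z\\ \partial_{\bar z}&0\end{pmatrix}.
$$
Both act in $L^2(\Omega;\mathbb C^2)$ with the domain
$$\operatorname{Dom}D=\{(u,v)\in H^1(\Omega;\mathbb C^2):\ v=i\nu u\text{ on }\partial\Omega\}.$$
As in [10], we start from the known fact that $D$ is self-adjoint (see Appendix A). So is $\mathscr D_h$, since $\mathbf A$ is bounded.

For $u,v\in H^1(\Omega)$, Green's formula reads
$$\langle u,-2i\partial_zv\rangle=\langle-2i\partial_{\bar z}u,v\rangle+\langle u,-i\bar\nu v\rangle_{\partial\Omega}.\tag{1}$$
The *Hardy space* $\mathscr H=\mathscr H^2(\Omega)$ consists of the holomorphic $f\in L^2(\Omega)$ whose weak trace lies in $L^2(\partial\Omega)$. This means that some element of $L^2(\partial\Omega)$, necessarily unique and again written $f$, satisfies
$$\langle f,-2i\partial_zv\rangle=\langle f,-i\bar\nu v\rangle_{\partial\Omega}\qquad\text{for all }v\in H^1(\Omega).\tag{2}$$
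We equip $\mathscr H$ with $\|\cdot\|_{\partial\Omega}$. By (1), it contains the space $\mathcal A(\Omega)$ of holomorphic functions in $H^1(\Omega)$. Appendix B checks that $\mathscr H$ is the space described in [10] through a conformal map.

### The theorem

We make the same hypothesis as [10, Assumption 1.6].

**Assumption.** The function $\phi$ attains its minimum $\phi_{\min}<0$ at a unique point $z_{\min}\in\Omega$. The form $Q(y)=\operatorname{Hess}_{z_{\min}}\phi\,(y,y)$ is positive definite, and $\liminf_{|z|\to\infty}\phi(z)>\phi_{\min}$.

For $k\ge1$, set
$$
\begin{aligned}
\mathbb X_k&=\{f\in\mathscr H:\ f^{(j)}(z_{\min})=0\text{ for }0\le j\le k-2,\ \ f^{(k-1)}(z_{\min})=1\},\\
\mathbb Y_k&=\{p\in\mathbb C[X]:\ \deg p=k-1,\ \ p^{(k-1)}=1\}.
\end{aligned}
$$
With the Segal–Bargmann norm $\|p\|_{\mathscr B}^2=\int_{\mathbb R^2}|p(y)|^2e^{-Q(y)}\,dy$, define
$$
d^k_{\mathscr H}=\inf_{f\in\mathbb X_k}\|f\|_{\partial\Omega},\qquad
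d^k_{\mathscr B}=\inf_{p\in\mathbb Y_k}\|p\|_{\mathscr B},\qquad
\lambda_k^{\rm eff}(h)=\inf_{\substack{V\subset\mathscr H\\ \dim V=k}}\ \sup_{f\in V\setminus\{0\}}\frac{h\|f\|_{\partial\Omega}^2}{\|e^{-\phi/h}f\|^2}.
$$

**Theorem 1.** *Under the Assumption, the following hold as $h\to0$.*

*(i) For every $k\ge1$,*
$$\lambda_k^{\rm eff}(h)=h^{1-k}e^{2\phi_{\min}/h}\left(\frac{d^k_{\mathscr H}}{d^k_{\mathscr B}}\right)^2(1+o(1)).$$

*(ii) Let $N\ge1$. For all small $h$, the positive spectrum of $\mathscr D_h$ begins with $N$ simple isolated eigenvalues $\lambda_1^+(h)<\dots<\lambda_N^+(h)$, and*
$$\lambda_k^+(h)=\lambda_k^{\rm eff}(h)\left(1+O\big(h^{-k}e^{\phi_{\min}/h}\big)\right),\qquad 1\le k\le N.$$

### Previous work

Theorem 1, with $o(1)$ as the error in (ii), is the main theorem of Le Treust, Raymond and Royer [10, Theorem 1.8]. It extends a theorem of Barbaroux, Le Treust, Raymond and Stockmeyer on bounded domains [3], which builds on their study of the Pauli operator [2]. Lotoreichik and Morin [11] later gave short proofs of related bounds on bounded domains, without sharp constants. Their treatment of the Dirac operator also relies on the nonlinear min–max principle of [3].

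The only earlier proof of Theorem 1 that I know is the one in [10]. It has four main parts:

1. The essential spectrum is located using tubular coordinates, a fibre decomposition and estimates of dispersion curves.
2. The nonlinear min–max principle of [3] is extended to the strip by Fredholm arguments.
3. The nonlinear problem is reduced to the Hardy space using the magnetic elliptic estimates of [3, Section 3].
4. Upper and lower bounds for $\lambda_k^{\rm eff}$ are proved separately, using $h$-dependent test functions, localisation of near-minimisers, and two kinds of Taylor expansion.

### What is new

The contribution of this paper is the proof, together with the explicit error term in (ii). Let $J:\mathscr H\to L^2(\Omega)$ be the inclusion. Parts 1–3 are replaced by two identities:
$$
\mathscr D_h^{-1}=\frac1h\begin{pmatrix}e^{-\phi/h}&0\\0&e^{\phi/h}\end{pmatrix}D^{-1}\begin{pmatrix}e^{-\phi/h}&0\\0&e^{\phi/h}\end{pmatrix},
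\qquad
D^{-1}=\begin{pmatrix}JJ^*&*\\ *&*\end{pmatrix}.
$$
The only estimate for a differential operator that we need is the boundedness of $D^{-1}$, which does not involve $h$. We never locate the essential spectrum, because discreteness follows from the fact that consecutive min–max values have different orders in $h$. Part 4 is replaced by the inversion of one $k\times k$ Gram matrix, which gives both bounds at once. No result of [2], [3] or [10] is used.

The ingredients have classical sources. The factorisation behind the first identity is that of Aharonov and Casher [1]. It is used componentwise in [2, 3, 10], and it is familiar from two-dimensional gauge theory with bag boundary conditions [12]. The second identity is an operator form of the boundary relation between the Szegő and Garabedian kernels [5]. Diagonally scaled matrices like ours occur in the flat limit of kernel matrices [4]. The extremal functions of Section 4 also appear in [10].

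## 2. Min–max values

All Hilbert spaces in this section are infinite-dimensional. For a bounded self-adjoint operator $A$ and a bounded operator $T$, put
$$
\mu_k(A)=\sup_{\dim V=k}\ \inf_{x\in V,\ \|x\|=1}\langle x,Ax\rangle,\qquad
s_k(T)=\sup_{\dim V=k}\ \inf_{x\in V,\ \|x\|=1}\|Tx\|=\mu_k(T^*T)^{1/2}.
$$
We use three standard facts.

**(a)** $|\mu_k(A)-\mu_k(A')|\le\|A-A'\|$ and $|s_k(T)-s_k(T')|\le\|T-T'\|$. This is immediate from the definitions.

**(b)** $\mu_k(TT^*)=s_k(T)^2$. Indeed, suppose $\|Tx\|\ge s\|x\|$ on a $k$-dimensional space $V$, with $s>0$. Then $\dim TV=k$, and $\|T^*Tx\|\|x\|\ge\|Tx\|^2\ge s\|Tx\|\|x\|$ on $V$. Hence $s_k(T^*)\ge s_k(T)$, and equality follows by symmetry.

**(c)** If $\mu_1(A)>\dots>\mu_{N+1}(A)$, then the spectrum of $A$ in $(\mu_{N+1}(A),\infty)$ consists exactly of the simple eigenvalues $\mu_1(A),\dots,\mu_N(A)$. This follows from the min–max principle [9, Section 4.5]: the $\mu_k(A)$ decrease to the top of the essential spectrum, and those strictly above it list the spectrum above it, with multiplicity.

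## 3. The non-magnetic inverse

**Lemma 2.** *The operator $D$ has a bounded inverse.*

*Proof.* Let $u\in C^\infty(\overline\Omega)$ have bounded support. Since $\Delta=4\partial_z\partial_{\bar z}$,
$$\Delta|u|^2=4|\partial_zu|^2-4|\partial_{\bar z}u|^2+8\operatorname{Re}\partial_z(\bar u\,\partial_{\bar z}u).$$
Multiply by $\phi$ and integrate by parts, using $\Delta\phi=1$ and $\phi|_{\partial\Omega}=0$. This gives the Littlewood–Paley type identity
$$
\|u\|^2=\int_{\partial\Omega}|u|^2\partial_\nu\phi+4\int_\Omega\phi|\partial_zu|^2-4\int_\Omega\phi|\partial_{\bar z}u|^2-8\operatorname{Re}\int_\Omega(\partial_z\phi)\,\bar u\,\partial_{\bar z}u.
$$
The second term on the right is nonpositive, and the last is at most $\frac12\|u\|^2+C\|\partial_{\bar z}u\|^2$. Therefore
$$\|u\|^2\le C\big(\|u\|_{\partial\Omega}^2+\|\partial_{\bar z}u\|^2\big).\tag{3}$$
By density, (3) holds for all $u\in H^1(\Omega)$.

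Now let $\psi=(u,v)\in\operatorname{Dom}D$. On the boundary $-i\bar\nu v=u$, so (1) gives
$$\|v\|_{\partial\Omega}^2=\|u\|_{\partial\Omega}^2=\langle u,-2i\partial_zv\rangle-\langle-2i\partial_{\bar z}u,v\rangle\le\|\psi\|\|D\psi\|.$$
Applying (3) to $u$ and to $\bar v$, we get $\|\psi\|^2\le C(\|\psi\|\|D\psi\|+\|D\psi\|^2)$. Hence $\|\psi\|\le C'\|D\psi\|$. Since $D$ is self-adjoint, the lemma follows. ∎

**Lemma 3.** *The space $\mathscr H$ is a Hilbert space, and the inclusion $J:\mathscr H\to L^2(\Omega)$ is bounded. For $g\in L^2(\Omega)$, the first component of $D^{-1}(g,0)$ is $JJ^*g$.*

*Proof.* Write $D^{-1}(g,0)=(Gg,v)$. This means that
$$Gg\in\mathcal A(\Omega),\qquad v\in H^1(\Omega),\qquad -2i\partial_zv=g,\qquad -i\bar\nu v=Gg\ \text{ on }\partial\Omega.$$
With this $v$, formula (2) becomes
$$\langle f,g\rangle=\langle f,Gg\rangle_{\partial\Omega}\qquad\text{for all }f\in\mathscr H,\ g\in L^2(\Omega).\tag{4}$$
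Taking $f=Gg$ gives $\|Gg\|_{\partial\Omega}^2\le\|D^{-1}\|\|g\|^2$. Taking $g=f$ then gives $\|f\|\le\|D^{-1}\|^{1/2}\|f\|_{\partial\Omega}$. So $\|\cdot\|_{\partial\Omega}$ is a norm on $\mathscr H$, and $J$ is bounded.

A Cauchy sequence in $\mathscr H$ therefore converges both in $L^2(\Omega)$ and in $L^2(\partial\Omega)$. Holomorphy and (2) pass to the limit, so $\mathscr H$ is complete. Finally, (4) says that $G=J^*$. ∎

## 4. Proof of Theorem 1(i)

Translate so that $z_{\min}=0$. Define
$$w=e^{-(\phi-\phi_{\min})/h},\qquad T_h:\mathscr H\to L^2(\Omega;\mathbb C^2),\quad T_hf=(wf,0).$$
By the definitions of $\lambda_k^{\rm eff}$ and $s_k$,
$$\lambda_k^{\rm eff}(h)=\frac{he^{2\phi_{\min}/h}}{s_k(T_h)^2}.\tag{5}$$
So we must show that, for fixed $k$,
$$s_k(T_h)^2=h^k\big(d^k_{\mathscr B}/d^k_{\mathscr H}\big)^2(1+o(1)).\tag{6}$$
Constants below may depend on $k$ but not on $h$.

By the Assumption, there are a closed disc $U\subset\Omega$ centred at $0$ and a constant $c>0$ such that
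$$w^2\le e^{-c|z|^2/h}\ \text{ on }U,\qquad w^2\le e^{-c/h}\ \text{ on }\Omega\setminus U.\tag{7}$$

**Step 1: a basis independent of $h$.** The mean value property and Lemma 3 give $\sup_U|f|\le C\|f\|_{\partial\Omega}$ for $f\in\mathscr H$. Hence the subspace $Z_j\subset\mathscr H$ of functions vanishing to order at least $j$ at $0$ is closed. By Schwarz's lemma,
$$|f(z)|\le C_j|z|^j\|f\|_{\partial\Omega}\qquad\text{for }f\in Z_j,\ z\in U.\tag{8}$$

For $j\ge1$, the set $\mathbb X_j$ is nonempty: if $a\notin\overline\Omega$, it contains a multiple of $z^{j-1}(z-a)^{-j-1}\in\mathcal A(\Omega)$. Thus $Z_j$ is a hyperplane of $Z_{j-1}$, and $\mathbb X_j$ is a translate of it. The element of least norm in $\mathbb X_j$ is orthogonal to $Z_j$ and has norm $d^j_{\mathscr H}>0$. Let $e_j$ be this element divided by its norm. Then $e_1,\dots,e_k$ is an orthonormal basis of $Z_k^\perp$, and
$$e_j(z)=p_j(z)+O(|z|^j),\qquad\text{where}\quad p_j(z)=\frac{z^{j-1}}{(j-1)!\,d^j_{\mathscr H}}.$$

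**Step 2: reduction to a matrix.** For $f\in Z_k$, the bounds (7), (8) and Lemma 3 give
$$\|T_hf\|^2\le C\Big(\int_U|z|^{2k}e^{-c|z|^2/h}+e^{-c/h}\Big)\|f\|_{\partial\Omega}^2\le C'h^{k+1}\|f\|_{\partial\Omega}^2.$$
Let $P$ be the orthogonal projection onto $Z_k^\perp$. By (a),
$$s_k(T_h)=s_k(T_hP)+O(h^{(k+1)/2}).\tag{9}$$
Moreover $(T_hP)^*T_hP=M\oplus0$, where $M$ is the $k\times k$ Gram matrix $M_{jl}=\langle we_j,we_l\rangle$. So $s_k(T_hP)^2$ is the least eigenvalue of $M$, which equals $\|M^{-1}\|^{-1}$.

**Step 3: inversion of the matrix.** The contribution of $\Omega\setminus U$ to $M_{jl}$ is $O(e^{-c/h})$. In $U$, substitute $z=\sqrt h\,y$. For each $y$,
$$h^{-(j-1)/2}(we_j)(\sqrt h\,y)\longrightarrow p_j(y)e^{-Q(y)/2}.$$
By (7) and (8), the left side is bounded in modulus by $C|y|^{j-1}e^{-c|y|^2/2}$ whenever $\sqrt h\,y\in U$. Dominated convergence gives
$$M_{jl}=h^{(j+l)/2}\big(\Gamma_{jl}+o(1)\big),\qquad\text{where}\quad\Gamma_{jl}=\langle p_j,p_l\rangle_{\mathscr B}.$$
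The $p_j$ are linearly independent, so $\Gamma$ is invertible and
$$h^k(M^{-1})_{jl}=h^{k-(j+l)/2}\big((\Gamma^{-1})_{jl}+o(1)\big).$$
Every entry tends to $0$ except the one with $j=l=k$. Hence $h^k\|M^{-1}\|\to(\Gamma^{-1})_{kk}$.

By Cramer's rule and Gram's formula for the distance to a subspace,
$$\frac1{(\Gamma^{-1})_{kk}}=\operatorname{dist}_{\mathscr B}\big(p_k,\operatorname{span}(p_1,\dots,p_{k-1})\big)^2=\left(\frac{d^k_{\mathscr B}}{d^k_{\mathscr H}}\right)^2.$$
The last equality holds because $p_k+\operatorname{span}(p_1,\dots,p_{k-1})=\mathbb Y_k/d^k_{\mathscr H}$. Together with (9), this proves (6). ∎

## 5. Proof of Theorem 1(ii)

Let $E=\operatorname{diag}(e^{\phi/h},e^{-\phi/h})$. Its diagonal entries are bounded, have bounded gradients, and equal $1$ on $\partial\Omega$. So both $E$ and $E^{-1}$ preserve $\operatorname{Dom}D$. The product rule gives
$$\mathscr D_h=h\,EDE.$$
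By Lemma 2, $\mathscr D_h$ is invertible, and
$$R_h:=he^{2\phi_{\min}/h}\,\mathscr D_h^{-1}=WD^{-1}W,\qquad\text{where}\quad W=\operatorname{diag}\big(w,\ e^{(\phi+\phi_{\min})/h}\big).$$

Put $W_0=\operatorname{diag}(w,0)$. Lemma 3 says that $W_0D^{-1}W_0=T_hT_h^*$. Since $\phi_{\min}\le\phi\le0$, we have $\|W\|\le1$, $\|W_0\|\le1$ and $\|W-W_0\|\le e^{\phi_{\min}/h}$. Therefore
$$\|R_h-T_hT_h^*\|\le2\|D^{-1}\|\,e^{\phi_{\min}/h}.$$
By (a) and (b), for all $k\ge1$ and all $h>0$,
$$\big|\mu_k(R_h)-s_k(T_h)^2\big|\le2\|D^{-1}\|\,e^{\phi_{\min}/h}.\tag{10}$$

By (6) and (10), $h^{-k}\mu_k(R_h)$ has a positive limit for each $k$. Hence, for small $h$,
$$\mu_1(R_h)>\dots>\mu_{N+1}(R_h)>0.$$
Apply (c) to $R_h$ and take reciprocals. The spectrum of $\mathscr D_h$ in the interval $\big[0,\ he^{2\phi_{\min}/h}/\mu_{N+1}(R_h)\big)$ consists exactly of the $N$ simple eigenvalues
$$\lambda_k^+(h)=\frac{he^{2\phi_{\min}/h}}{\mu_k(R_h)},\qquad1\le k\le N.$$
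Finally, (5), (6) and (10) give
$$\frac{\lambda_k^+(h)}{\lambda_k^{\rm eff}(h)}=\frac{s_k(T_h)^2}{\mu_k(R_h)}=1+O\big(h^{-k}e^{\phi_{\min}/h}\big).\qquad∎$$

**Remark.** The equation $\Delta\phi=1$ was used only to obtain $\phi\le0$ and inequality (3), which does not involve the magnetic field. Suppose instead that $\Omega$ is smooth, bounded and simply connected, and that $\Delta\phi=B>0$ with $B\in C^\infty(\overline\Omega)$ and $\phi|_{\partial\Omega}=0$. Then $\phi\le0$ still holds, and (3) follows by using the solution for $B=1$ in its proof. So if $\phi$ has a unique minimum, which is nondegenerate, the same argument proves the asymptotics of the positive eigenvalues obtained in [3].

## Appendix A. Self-adjointness of $D$

The operator $D$, with the $H^1$ domain above, is self-adjoint on smooth bounded domains [6, Theorem 1.1]. It is also self-adjoint on our strips when $2\delta\|\kappa\|_\infty<1$, and in particular on straight strips [8, Theorem 2].

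The remaining widths follow by localisation. By (1), $D$ is symmetric. Take a smooth partition of unity $1=\chi_-+\chi_0+\chi_+$ in the variable $s$, with $\chi_0$ compactly supported and $\chi_\pm$ supported in the two straight ends. Let $\psi\in\operatorname{Dom}D^*$, and let $\chi$ be one of these three functions.

Multiplication by $\chi$ preserves the boundary condition, and $[D,\chi]$ is bounded. Hence $\chi\psi$, extended by zero where necessary, lies in the domain of the adjoint of the corresponding operator on a model domain. For $\chi_\pm$ the model is a straight strip. For $\chi_0$ it is a smooth bounded domain that agrees with $\Omega$ near $\operatorname{supp}\chi_0$. The model operators are self-adjoint, so each $\chi\psi$ is in $H^1$ and satisfies the boundary condition. Thus $\psi\in\operatorname{Dom}D$.

## Appendix B. The two descriptions of the Hardy space agree

This appendix is not used in the proof. It only matches our definition with that of [10, Appendix A].

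There, $\mathscr H^2(\Omega_0)$ is the space of holomorphic $g$ with $\sup_{|t|<\delta}\|g(\cdot+it)\|_{L^2(\mathbb R)}<\infty$. Given a biholomorphism $F:\Omega\to\Omega_0$ with $F'$ and $1/F'$ bounded, the Hardy space of $\Omega$ is defined as $\widetilde{\mathscr H}=\{g\circ F:g\in\mathscr H^2(\Omega_0)\}$, with the norm of $L^2(\partial\Omega)$.

By the Paley–Wiener theorem, the elements of $\mathscr H^2(\Omega_0)$ are exactly the functions
$$g(z)=\frac1{\sqrt{2\pi}}\int_{\mathbb R}e^{iz\xi}b(\xi)\,d\xi\qquad\text{with}\qquad\|g\|_{\partial\Omega_0}^2=2\int_{\mathbb R}\cosh(2\delta\xi)|b(\xi)|^2\,d\xi<\infty.$$
This is a Hilbert space with continuous point evaluations. It contains $\mathcal A(\Omega_0)$, with the Sobolev traces as boundary values, because $H^1(\Omega_0)\subset C([-\delta,\delta];L^2(\mathbb R))$. Truncating $b$ shows that $\mathcal A(\Omega_0)$ is dense. Composition with $F$ maps $\mathcal A(\Omega_0)$ onto $\mathcal A(\Omega)$, respects traces, and changes the boundary norm to an equivalent one. So $\mathcal A(\Omega)$ is dense in the Hilbert space $\widetilde{\mathscr H}$.

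It is also dense in $\mathscr H$. Indeed, if $f\in\mathscr H$ is orthogonal to $\mathcal A(\Omega)$, then (4) gives $\|f\|^2=\langle f,Gf\rangle_{\partial\Omega}=0$.

Thus $\mathscr H$ and $\widetilde{\mathscr H}$ are both completions of $(\mathcal A(\Omega),\|\cdot\|_{\partial\Omega})$, and in both of them convergence implies pointwise convergence. They therefore consist of the same functions, with the same norm.
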